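\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lev}{{\mathcal L}}
\newcommand{\Hh}{{\mathcal H}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\Large\bf A Grauert criterion\\[3mm] for submanifolds of Hopf manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

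\begin{abstract}
A submanifold of a Hopf manifold has an infinite cyclic covering which is a Stein variety with one point removed. Such manifolds are known to carry locally conformally K\"ahler (LCK) metrics with potential. We show that they can be recognized from one holomorphic function per subvariety. Let $X$ be an infinite cyclic covering of a compact complex manifold $M$, and suppose that $X$ contains no compact curves. Assume that over each irreducible subvariety of $M$ of dimension at least two there is a non-constant holomorphic function, bounded at one fixed end of $X$. We prove that $M$ is LCK with potential. In dimension at least three, this condition characterizes the submanifolds of linear Hopf manifolds. No metric or equivariance is assumed, and the growth at the other end is arbitrary.
\end{abstract}

\tableofcontents

\section{Introduction}

A {\bf Hopf manifold} is the orbit space of an invertible holomorphic contraction acting on $\C^N\setminus 0$. It is called {\bf linear} when the contraction is linear. In non-K\"ahler geometry these manifolds serve as ambient spaces, much as projective spaces do in K\"ahler geometry. One would like to know which compact complex manifolds embed in them.

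For projective spaces, two classical answers are relevant here. Kodaira's theorem asks for a metric. Grauert's criterion \cite{Gr} asks only for one section on each subvariety: a line bundle $L$ is ample if, on every irreducible subvariety of positive dimension, some positive power of $L$ has a section which vanishes somewhere but not everywhere.

The counterpart of Kodaira's theorem is due to Ornea and Verbitsky. In dimension at least $3$, a compact manifold embeds in a linear Hopf manifold exactly when it has a locally conformally K\"ahler (LCK) metric with potential \cite{OV10,OV16}. In \cite{OV22} they obtained such metrics on all quotients $(V\setminus x)/\langle\gamma\rangle$, where $V$ is Stein, smooth outside $x$, and $\gamma$ is an invertible contraction. In that work the Stein variety is given in advance. Earlier, Kato \cite{Ka} had characterized submanifolds of Hopf manifolds of sufficiently large dimension by conditions involving a flat effective divisor.

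Here we prove the counterpart of Grauert's criterion. An infinite cyclic covering $\pi:X\to M$ of a compact manifold has two ends. Fix a generator $\gamma$ of the deck group, and call {\bf negative} the end which attracts the orbits of $\gamma$. Throughout, ``non-constant'' means ``not locally constant''.

\begin{theorem}\label{main}
Let $M$ be a compact connected complex manifold, and $\pi:X\to M$ a connected infinite cyclic covering. Assume that
\begin{enumerate}
\item[(a)] $X$ contains no compact curve;
\item[(b)] for every irreducible subvariety $Z\subset M$ with $\dim Z\geq 2$, the space $\pi^{-1}(Z)$ carries a non-constant holomorphic function which is bounded near the negative end.
\end{enumerate}
Then $M$ admits an LCK metric with potential, with K\"ahler covering $X$. A compact connected complex manifold of dimension at least $3$ embeds in a linear Hopf manifold if and only if it has a covering with properties (a) and (b).
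\end{theorem}

The functions in (b) need not be related to each other or to $\gamma$. They need not extend to $X$, and they may grow arbitrarily fast at the other end. For the quotients $(V\setminus x)/\langle\gamma\rangle$, and in particular for non-linear Hopf manifolds, both conditions are immediate.

If $X$ has a real-valued plurisubharmonic function tending to $-\infty$ at the negative end, the boundedness in (b) is automatic. Then either $M$ is LCK with potential, or $M$ contains a positive-dimensional subvariety over which every holomorphic function is locally constant (Corollary \ref{liouville}). In general, boundedness cannot be omitted (Example \ref{sign}).

The embedding theorems of \cite{OV10,OV22} use generalized eigenfunctions of the compact operator $\gamma^*$. Our hypotheses do not provide these directly, since a function might a priori decay faster than any exponential. We construct the potential instead, by induction on subvarieties. A function as in (b) yields a $\gamma$-invariant family of functions vanishing at the negative end. A non-zero fibre of this family can go to infinity only by approaching the common zero set of the family, where a potential exists by induction. This forces the fibre to be Stein.

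Several ingredients are borrowed. Gluing along subvarieties by regularized maxima follows Demailly and P\u aun \cite{DP}. The passage from one plurisubharmonic function to an automorphic one is in the spirit of \cite{Br,OV16}. The Liouville argument in Lemma \ref{decay} is the usual one for abelian coverings \cite{LS}.

The result falls short of a classification of LCK manifolds. It locates the obstruction to a potential on a single subvariety, but does not describe the subvarieties which occur. Inoue surfaces are among them.

\section{Prerequisites}

Subvarieties are closed reduced analytic subsets. We write ``psh'' for ``plurisubharmonic''.

\subsection{Locally conformally K\"ahler manifolds}

\begin{definition}
A complex manifold is {\bf LCK} if it has a Galois covering with a K\"ahler form which every deck transformation multiplies by a constant. It is {\bf LCK with potential} if this form can be written as $dd^c\psi$, where $\psi>0$ is also multiplied by constants under the deck group.
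\end{definition}

The following result is needed only for the statements about embeddings and for the converse implications.

\begin{theorem}[\cite{OV10}]\label{ov}
Let $M$ be compact of dimension at least $3$. Suppose that a connected infinite cyclic covering $X$ of $M$ carries a potential $\psi$ as above. Then $X=V\setminus x$, where $V$ is a Stein variety and $x$ corresponds to the end at which $\psi\to0$. Moreover, $M$ embeds holomorphically in a linear Hopf manifold.
\end{theorem}

\subsection{Cyclic coverings}

From now on, $M$ is a compact connected complex manifold, and $\pi:X\to M$ is a connected covering with deck group $\langle\gamma\rangle\cong\Z$. A {\bf height} is a smooth function $f:X\to\R$ with $f\circ\gamma=f-1$. Heights exist and are proper, and any two differ by a bounded function. The negative end is the one where $f\to-\infty$.

For $Z\subset M$ we put $\tilde Z=\pi^{-1}(Z)$. Functions on $M$ are identified with their pullbacks to $X$.

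\begin{remark}\label{components}
If $Z$ is an irreducible subvariety, then $\gamma$ permutes the irreducible components of $\tilde Z$ transitively. Either they are all compact, or their number $d$ is finite and $\gamma^d$ acts cocompactly on each of them.
\end{remark}

\subsection{The Levi form along a subvariety}\label{levi}

For a smooth function $\phi$ and a $(1,0)$-vector $\xi$, write $\Lev\phi(\xi)=\partial\bar\partial\phi(\xi,\bar\xi)$. Let $S$ be a subvariety of a complex manifold. Its Zariski tangent spaces $T_xS$ form a closed subset of the holomorphic tangent bundle.

\begin{definition}
A smooth real function $\phi$ on the ambient manifold is {\bf psh along $S$} at $x\in S$ if $\Lev\phi\geq0$ on $T_xS$. It is {\bf strictly psh along $S$} at $x$ if $\Lev\phi$ is positive definite on $T_xS$.
\end{definition}

We use four standard tools.

\medskip
\noindent{\bf Extension of holomorphic maps.}
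Let $F:S\to\C^N$ be holomorphic. We always extend it to a smooth map $\sum\theta_\alpha F_\alpha$, still denoted by $F$. Here the $F_\alpha$ are local holomorphic extensions and $(\theta_\alpha)$ is a partition of unity. The differences $F_\alpha-F_\beta$ vanish on $S$, and their differentials vanish on $T_xS$. Hence, at $x\in S$,
\[
\bar\partial F=0,\qquad \partial\bar\partial F(\xi,\bar\xi)=0\quad\text{for }\xi\in T_xS.
\]
Levi forms on $T_xS$ can therefore be computed as if the extension were holomorphic.

\medskip
\noindent{\bf Normal directions.}
Put $r_S=\sum_{\alpha,j}\theta_\alpha^2|g_{\alpha j}|^2$. Here the $g_{\alpha j}$ generate the ideal of $S$ on the members of a locally finite open cover, and the $\theta_\alpha$ are cut-off functions without common zeros. The function $r_S$ vanishes exactly on $S$. At $x\in S$, the form $\Lev r_S$ is semipositive, with kernel $T_xS$.

Suppose that $\phi$ is strictly psh along $S$ on a compact set $K\subset S$. By compactness of the unit sphere bundle over $K$, the function $\phi+Cr_S$ is then strictly psh on an ambient neighbourhood of $K$ for large $C$. If $S$ is Stein, we can take $\phi=|F|^2$, with $dF$ injective on $T_xS$ for $x\in K$. Thus {\it every compact subset of a Stein subvariety has an ambient neighbourhood with a strictly psh function.}

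On a compact manifold with a Hermitian metric $\eta$, the $\theta_\alpha$ can be chosen so that
\begin{equation}\label{qpsh}
\Lev\log r_S\geq-A\eta\quad\text{outside }S,
\end{equation}
for some constant $A$ (\cite[Lemma 2.1]{DP}).

\medskip
\noindent{\bf Regularized maximum.}
Let $\vartheta$ be a smooth probability density with mean $1$, supported in $[0.9,1.1]$. For $s,t\geq0$, not both zero, set
\[
m(s,t)=\iint\max(as,bt)\,\vartheta(a)\vartheta(b)\,da\,db .
\]
This function is smooth, convex, non-decreasing in each variable and homogeneous of degree one. We have $m\geq\max(s,t)$, with equality when $s\geq2t$ or $t\geq2s$. Its partial derivatives $m_s,m_t$ do not vanish simultaneously, and
\begin{equation}\label{max}
\Lev\, m(\phi_1,\phi_2)\geq m_s\Lev\phi_1+m_t\Lev\phi_2 .
\end{equation}
We also fix a smooth convex function $\kappa:\R\to[0,\infty)$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa'>0$ on $(0,\infty)$.

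\medskip
\noindent{\bf The Levi problem.}
We need Narasimhan's theorem, combined with the Remmert reduction.

\begin{theorem}[\cite{Na}]\label{nar}
A reduced complex space with a continuous exhaustion which is strictly psh outside a compact set is holomorphically convex. If it has no compact subvariety of positive dimension, it is Stein.
\end{theorem}

Recall also that a reduced complex space of dimension at most one is Stein if it contains no compact curve \cite{Na2}.

\section{Potentials along subvarieties}

\begin{definition}
Let $Z\subset M$ be a subvariety. A {\bf potential along $Z$} is a smooth function $\psi:X\to(0,\infty)$ which is strictly psh along $\tilde Z$ and satisfies $\psi\circ\gamma=\lambda\psi$ for some $\lambda\in(0,1)$.
\end{definition}

A potential along $M$ defines an LCK metric with potential. The function $e^f$ is a potential along the empty set.

\begin{remark}\label{nbhd}
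Let $\psi$ be a potential along $Z$. At points of $\tilde Z$, the Levi form of $\psi(1+Cr_Z)$ is $\Lev\psi+C\psi\Lev r_Z$. So we may assume that $\psi$ is strictly psh on $\tilde N$, for an open set $N\supset Z$ in $M$. Replacing $\psi$ by $\psi^p$ with $p\geq1$, we may also replace $\lambda$ by any smaller positive number.
\end{remark}

\begin{lemma}\label{union}
If there are potentials along $Z_1$ and along $Z_2$, then there is one along $Z_1\cup Z_2$.
\end{lemma}

\begin{proof}
Choose potentials $\psi_1,\psi_2$ with the same factor $\lambda$, such that $\psi_i$ is strictly psh over an open set $N_i\supset Z_i$. We first modify $\psi_1$ so that it vanishes on $\tilde Z_2$.

Let $\ell=\log r_{Z_2}-C_0$, with $C_0$ chosen so that $\ell\leq-1$, and put $w=\log(-\ell)$. By \eqref{qpsh}, outside $Z_2$ we have
\[
-\Lev w=\frac{\Lev\ell}{-\ell}+|\partial w|^2\geq-A\eta+|\partial w|^2 .
\]
Let $u=\log\psi_1$. The forms $\partial u$ and $\Lev u$ descend to $M$, and $\Lev u+|\partial u|^2\geq c\eta$ at the points of $Z_1$, for some $c>0$. For $\psi'=\psi_1e^{-\epsilon w}$ we obtain
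\begin{align*}
\frac{\Lev\psi'}{\psi'}
&\geq\Lev u-\epsilon A\eta+\epsilon|\partial w|^2+|\partial u-\epsilon\partial w|^2\\
&\geq\Lev u+\frac{|\partial u|^2}{1+\epsilon}-\epsilon A\eta .
\end{align*}
The second line uses $\epsilon|b|^2+|a-\epsilon b|^2\geq|a|^2/(1+\epsilon)$. For small $\epsilon>0$, the form $\Lev\psi'$ is thus positive definite at all points of $\tilde Z_1\setminus\tilde Z_2$. The function $\psi'$ extends continuously by zero to $\tilde Z_2$, and $\psi'\circ\gamma=\lambda\psi'$.

Since $M\setminus N_2$ is compact, there is $\delta>0$ with $\psi'>2\delta\psi_2$ outside $\tilde N_2$. Put $\psi=m(\psi',\delta\psi_2)$. This function equals $\delta\psi_2$ near $\tilde Z_2$, and $\psi'$ near $X\setminus\tilde N_2$. It is smooth and positive, and $\psi\circ\gamma=\lambda\psi$. By \eqref{max}, it is strictly psh at every point of $\tilde Z_1\cup\tilde Z_2$.
\end{proof}

The next lemma produces a potential from functions which satisfy no equivariance.

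\begin{lemma}\label{period}
Let $Z\subset M$ be a subvariety and $f$ a height. Assume the following.
\begin{enumerate}
\item[(A)] For every compact $K\subset\tilde Z$, some smooth function on $X$ is strictly psh along $\tilde Z$ on $K$.
\item[(B)] There are $L>0$ and a smooth function $\rho\geq0$ on $X$ which is psh along $\tilde Z$ on $\tilde Z\cap\{f\leq2\}$, positive on $\tilde Z\cap\{0\leq f\leq2\}$, and zero on $\tilde Z\cap\{f\leq-L\}$.
\end{enumerate}
Then there is a potential along $Z$.
\end{lemma}

\begin{proof}
{\bf Step 1:}
Rescale $\rho$ so that $\rho\geq2$ on $\tilde Z\cap\{0\leq f\leq2\}$. Apply (A) to $K=\tilde Z\cap\{-L\leq f\leq2\}$. After cutting off and rescaling, the resulting function $\phi$ satisfies $|\phi|<1$ on $X$. Put
\[
\sigma=\kappa(\rho+\phi-1).
\]
Then $\sigma$ vanishes on a neighbourhood of $\tilde Z\cap\{f\leq-L\}$. It is psh along $\tilde Z$ where $f\leq2$. On $\tilde Z\cap\{0\leq f\leq2\}$ it is positive and strictly psh along $\tilde Z$.

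Let $\chi\geq0$ be a smooth function with compact support in $(-L-1,2)$, equal to $1$ near $[-L,1]$. The function $\tau=\chi(f)\sigma$ is non-negative and has compact support in $\{f<2\}$. It is psh along $\tilde Z$ where $f\leq1$. On $\tilde Z\cap\{0\leq f\leq1\}$ it is positive and strictly psh along $\tilde Z$.

\medskip
{\bf Step 2:}
The function $\tau\circ\gamma$ is strictly psh along $\tilde Z$ on the compact set $\tilde Z\cap\{1\leq f\leq2\}$. For $\Lambda>1$ large enough, the same is true of $\tau+\Lambda\,\tau\circ\gamma$. Define
\[
\psi=\Lambda^f r_Z+\sum_{k\in\Z}\Lambda^k\,\tau\circ\gamma^k .
\]
The sum is locally finite, and $\psi\circ\gamma=\Lambda^{-1}\psi$. The sum is positive on $\tilde Z$ and the first term is positive elsewhere, so $\psi>0$.

Let $x\in\tilde Z$ with $1\leq f(x)\leq2$. The Levi form of the first term vanishes on $T_x\tilde Z$. The terms with $k\leq-1$ vanish near $x$, and those with $k\geq2$ are psh along $\tilde Z$ at $x$. The terms with $k=0,1$ together are strictly psh along $\tilde Z$ at $x$. By equivariance, $\psi$ is strictly psh along all of $\tilde Z$.
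\end{proof}

\begin{corollary}\label{curves}
If $\dim Z\leq1$ and $\tilde Z$ contains no compact curve, then there is a potential along $Z$.
\end{corollary}

\begin{proof}
The space $\tilde Z$ is Stein, which gives (A). For an integer $L$, put $\Sigma=\tilde Z\cap\{-L\leq f\leq-L+1\}$. The holomorphically convex hull of $\Sigma$ in $\tilde Z$ is compact. Increasing $L$ by one moves this hull by $\gamma$, so it lies in $\{f<0\}$ when $L$ is large.

For each point of $\tilde Z\cap\{0\leq f\leq2\}$ there is then a holomorphic function of modulus greater than $1$ at that point and less than $1$ on $\Sigma$. High powers of finitely many such functions give a holomorphic map $F:\tilde Z\to\C^N$ with $|F|<1$ on $\Sigma$ and $|F|>1$ on $\tilde Z\cap\{0\leq f\leq2\}$.

Let $\chi\geq0$ be smooth, equal to $0$ on $(-\infty,-L]$ and to $1$ on $[-L+1,\infty)$. Then $\rho=\chi(f)\kappa(|F|^2-1)$ satisfies (B), because its second factor vanishes near $\Sigma$.
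\end{proof}

\section{Holomorphic functions vanishing at one end}

We say that a function on $\tilde Z$ {\bf vanishes at the negative end} if it tends to $0$ as $f\to-\infty$.

\begin{lemma}\label{decay}
Let $Z\subset M$ be an irreducible subvariety, and $h$ a non-constant holomorphic function on $\tilde Z$ which is bounded near the negative end. Then $\tilde Z$ has a finite number $d$ of irreducible components. The function $h\circ\gamma^d-h$ vanishes at the negative end and is not identically zero.
\end{lemma}

\begin{proof}
By the maximum principle, the components of $\tilde Z$ are not compact. So $d$ is finite, by Remark \ref{components}. If $h\circ\gamma^d=h$, then $|h|$ attains its maximum on each component, and $h$ is locally constant. Hence $h\circ\gamma^d-h\not\equiv0$.

We claim that every bounded holomorphic function $H$ on $\tilde Z$ is $\gamma^d$-invariant. Let $s=\sup|H\circ\gamma^d-H|$. Choose points at which this supremum is approached, and move them into a fixed compact set by powers of $\gamma$. By Montel's theorem, a subsequence of the corresponding translates of $H$ converges to a bounded holomorphic function $H_\infty$. The function $H_\infty\circ\gamma^d-H_\infty$ attains its maximal modulus $s$. It therefore equals a constant $c$, with $|c|=s$, on some irreducible component. On that component $H_\infty\circ\gamma^{dk}=H_\infty+kc$ for all $k$. Thus $c=0$, which proves the claim.

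Suppose that $h\circ\gamma^d-h$ does not vanish at the negative end. Then some sequence $h\circ\gamma^{k_i}$, with $k_i\to+\infty$, converges to a bounded holomorphic function on $\tilde Z$ which is not $\gamma^d$-invariant. This contradicts the claim.
\end{proof}

The following theorem is the inductive step.

\begin{theorem}\label{step}
Let $Z\subset M$ be a subvariety such that $\tilde Z$ has no compact subvariety of positive dimension. Let $\Hh$ be a non-empty family of holomorphic functions on $\tilde Z$, invariant under $\gamma^{\pm1}$, each of which vanishes at the negative end. Let $Y\subset Z$ be the subvariety such that $\tilde Y$ is the common zero set of $\Hh$. If there is a potential along $Y$, then there is one along $Z$.
\end{theorem}

\begin{proof}
By Remark \ref{nbhd}, we may choose a potential $\psi_Y$ along $Y$ which is strictly psh on $\tilde N$, for an open set $N\supset Y$. If $Y$ is empty, we take $N$ empty. Let $\lambda$ be the factor of $\psi_Y$. We use the height $f=\log\psi_Y/|\log\lambda|$, and check the two conditions of Lemma \ref{period}.

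\medskip
{\bf Step 1:}
For $x\in\tilde Z$, consider the subvariety
\[
S_x=\{y\in\tilde Z:\ h(y)=h(x)\ \text{for all }h\in\Hh\}.
\]
We show that $S_x$ is Stein when $x\notin\tilde Y$.

Some $h\in\Hh$ is a non-zero constant on $S_x$. Since $h$ vanishes at the negative end, $f$ is bounded below on $S_x$. Hence $\psi_Y$ is an exhaustion of $S_x$.

Let $y_i\in S_x$ be a sequence with $f(y_i)\to+\infty$, and let $k_i$ be the integer part of $f(y_i)$. The points $\gamma^{k_i}y_i$ stay in a compact set. Let $y$ be the limit of a subsequence. For $h\in\Hh$, the functions $h\circ\gamma^{k_i}$ also belong to $\Hh$, so along this subsequence
\[
h(y)=\lim h(\gamma^{k_i}y_i)=\lim h(\gamma^{k_i}x)=0 .
\]
The last equality holds because $f(\gamma^{k_i}x)\to-\infty$. Thus every accumulation point of $\pi(y_i)$ lies in $Y$.

It follows that $S_x\setminus\tilde N$ is compact. The exhaustion $\psi_Y$ is therefore strictly psh outside a compact subset of $S_x$, and $S_x$ is Stein by Theorem \ref{nar}.

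If $x\in\tilde Y$, then $S_x=\tilde Y\subset\tilde N$. In both cases, every compact subset of $S_x$ has a neighbourhood in $X$ with a strictly psh function (see Subsection \ref{levi}).

\medskip
{\bf Step 2:}
We prove (A). Let $K\subset\tilde Z$ be compact. The functions $h(x)-h(y)$, for $h\in\Hh$, generate an ideal sheaf on $\tilde Z\times\tilde Z$. By the Noetherian property of coherent sheaves, finitely many of them generate it near $K\times K$. So there is a map $F=(h_1,\dots,h_p)$, with $h_j\in\Hh$, such that each fibre of $F|_K$ lies in a single $S_x$.

By Step 1, for every $c\in F(K)$ there is a smooth function on $X$ which is strictly psh near $K\cap F^{-1}(c)$. By compactness, it is strictly psh at all points of $K\cap F^{-1}(W)$, for some neighbourhood $W$ of $c$ in $\C^p$. Cover $F(K)$ by finitely many such sets $W_i$, with corresponding functions $\phi_i$. Choose smooth $\chi_i\geq0$ with compact support in $W_i$ and $\sum\chi_i=1$ near $F(K)$. Put
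\[
\phi=\sum_i\chi_i(F)\,\phi_i .
\]
Let $x\in K$, and let $\xi\in T_x\tilde Z$ be a non-zero vector with $dF(\xi)=0$. Every term of $\Lev\phi(\xi)$ which contains a derivative of $\chi_i(F)$ vanishes. Hence
\[
\Lev\phi(\xi)=\sum_i\chi_i(F(x))\,\Lev\phi_i(\xi)>0 .
\]
On $T_x\tilde Z$ we have $\Lev|F|^2(\xi)=|dF(\xi)|^2$. The unit vectors in the spaces $T_x\tilde Z$, $x\in K$, form a compact set. So $\phi+C|F|^2$ is strictly psh along $\tilde Z$ on $K$ when $C$ is large.

\medskip
{\bf Step 3:}
We prove (B). The function $a=1+\kappa(\psi_Y-\lambda)$ is psh on $\tilde N$. It equals $1$ where $f\leq-1$, and is greater than $1$ where $f>-1$.

The set $Q=(\tilde Z\setminus\tilde N)\cap\{-2\leq f\leq2\}$ is compact and disjoint from $\tilde Y$. Choose finitely many functions of $\Hh$ without common zeros on $Q$, and multiply them by a large constant. This gives a holomorphic map $G$ on $\tilde Z$ with $|G|^2>2a$ on $Q$. Put
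\[
b=m(a,|G|^2),\qquad \rho=\kappa(b-1).
\]
Let $x\in\tilde Z$ with $f(x)\leq2$. If $x\in\tilde N$ or $f(x)<-1$, then $a$ is psh near $x$, and $b$ is psh along $\tilde Z$ at $x$ by \eqref{max}. Otherwise $x\in Q$, and $b=|G|^2$ near $x$. In either case $\rho$ is psh along $\tilde Z$ at $x$.

Where $f\geq0$ we have $b\geq a>1$, so $\rho>0$. Finally, $G$ vanishes at the negative end. Hence there is $L>1$ such that $|G|^2<1/2$ on $\tilde Z\cap\{f\leq-L\}$. On this set $b=a=1$ and $\rho=0$.

Lemma \ref{period} now gives a potential along $Z$.
\end{proof}

\section{Submanifolds of Hopf manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1:}
The covering $X$ has no compact subvariety of positive dimension. Indeed, curves are excluded by (a). Let $C$ be a compact irreducible subvariety of dimension at least $2$. Then $Z=\pi(C)$ is an irreducible subvariety of $M$, and the irreducible components of $\tilde Z$ are the translates of $C$. Every holomorphic function on $\tilde Z$ is then locally constant, contrary to (b).

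\medskip
{\bf Step 2:}
We show, by induction on $\dim Z$, that there is a potential along every subvariety $Z\subset M$. For $\dim Z\leq1$, this is Corollary \ref{curves}. For $\dim Z\geq2$ we may assume that $Z$ is irreducible, by Lemma \ref{union}.

By (b) and Lemma \ref{decay}, there is a holomorphic function $g\not\equiv0$ on $\tilde Z$ which vanishes at the negative end. Let $\Hh=\{g\circ\gamma^k:\ k\in\Z\}$. Its common zero set is the preimage of a proper subvariety $Y\subset Z$. Since $\dim Y<\dim Z$, there is a potential along $Y$. Theorem \ref{step} gives one along $Z$.

For $Z=M$ we obtain an LCK metric with potential.

\medskip
{\bf Step 3:}
Let $\dim M\geq3$. If (a) and (b) hold, then $M$ embeds in a linear Hopf manifold, by Step 2 and Theorem \ref{ov}.

Conversely, let $M$ be a submanifold of a linear Hopf manifold, and let $X$ be a connected component of its preimage in $\C^N\setminus0$. It has no compact subvariety of positive dimension. In particular it is non-compact, hence an infinite cyclic covering of $M$, and (a) holds. Choose the generator $\gamma$ to be a contraction. The coordinate functions are bounded near the negative end and separate points, which gives (b).
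\end{proof}

When the functions are defined on all of $X$, it is enough to look at their common zeros.

\begin{corollary}\label{zeros}
Suppose that $X$ has no compact subvariety of positive dimension. Then $M$ is LCK with potential in each of the following cases.
\begin{enumerate}
\item[(i)] The holomorphic functions on $X$ which vanish at the negative end have a common zero set of dimension at most one.
\item[(ii)] There is a holomorphic function $s$ on $X$ with $s\circ\gamma=\mu s$ and $0<|\mu|<1$, and there is a potential along each irreducible component of $\pi(s^{-1}(0))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{step} to $Z=M$. The potential along $Y$ comes from Corollary \ref{curves} in case (i), and from Lemma \ref{union} in case (ii).
\end{proof}

Case (ii) concerns a flat divisor, and is the statement closest to Kato's work \cite{Ka}. We now give a condition under which boundedness need not be assumed.

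\begin{corollary}\label{liouville}
Suppose that there is a psh function $u:X\to\R$ which tends to $-\infty$ at the negative end. Then one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is LCK with potential, with K\"ahler covering $X$.
\item[(ii)] There is an irreducible subvariety $Z\subset M$ of positive dimension such that every holomorphic function on $\tilde Z$ is locally constant.
\end{enumerate}
If $\dim M\geq3$, the two cases exclude each other.
\end{corollary}

\begin{proof}
Assume that (ii) fails. As in Step 1 above, $X$ has no compact subvariety of positive dimension. Let $Z$ be irreducible with $\dim Z\geq2$, and let $h$ be a holomorphic function on $\tilde Z$. We claim that
\[
|h|\leq\max_{\tilde Z\cap\{f=0\}}|h|\qquad\text{on }\tilde Z\cap\{f\leq0\}.
\]
Suppose that this fails at a point $x$. Let $C$ be the connected component of $\{h=h(x)\}$ containing $x$. It is a subvariety of positive dimension, and it lies in $\{f<0\}$. Since $u\to-\infty$ at the negative end, $u|_C$ attains its maximum, and does so on a compact set. By the maximum principle this set is all of $C$. So $C$ is compact, a contradiction.

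The claim gives (b), and Theorem \ref{main} gives (i). If $\dim M\geq3$ and (i) holds, then holomorphic functions separate the points of $X$ by Theorem \ref{ov}. This excludes (ii).
\end{proof}

\begin{example}
The blow-up of a Hopf surface at a point satisfies (b), but not (a). An Inoue surface of type $S^0$ \cite{In} has the cyclic covering $X=(\mathbb H\times\C)/\Z^3$, where $\mathbb H$ is the upper half-plane with coordinate $w$. It satisfies (a), and $u=-\log\operatorname{Im}w$ is as in Corollary \ref{liouville}. All holomorphic functions on $X$ are constant, so case (ii) occurs with $Z=M$.
\end{example}

\begin{example}\label{sign}
Boundedness cannot be removed from Theorem \ref{main}. Let $P$ be the blow-up of $\C P^2$ at a point, $E$ the exceptional curve, and $H$ the pullback of a line. The bundle $L=\mathcal O(H+E)$ has degree $-1$ on $E$, and positive degree on every other irreducible curve. Let $X$ be the complement of the zero section in $L^{-1}$. Let $\gamma$ be multiplication by $1/2$, and put $M=X/\langle\gamma\rangle$.

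A compact subvariety of $X$ is finite over $P$, hence projective. If it had positive dimension, it would contain a curve, and $L$ would have degree zero on the image of that curve. So $X$ has no such subvariety.

Let $Z\subset M$ be irreducible of positive dimension, with image $B\subset P$. For some $k\neq0$, the bundle $L^k|_B$ has a non-zero section; for $B=E$ one takes $k=-1$. This section defines a holomorphic function $h\not\equiv0$ on $\tilde Z$ with $h\circ\gamma=2^{-k}h$. It is non-constant, because $\tilde Z$ has finitely many components.

However, there is no potential along $M$. The part of $X$ over $E$ is $\C^2\setminus0$, with the negative end at infinity. A potential would restrict to a positive subharmonic function on an affine line, tending to $0$ at infinity, which is impossible. Replacing $\gamma$ by $\gamma^{-1}$ does not help, since the same argument then applies over a general line in $P$.
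\end{example}

\begin{remark}
Theorem \ref{main} contains Grauert's criterion for a line bundle $L$ on a compact manifold $P$. Form $X$ and $M$ from $L$ as in Example \ref{sign}. A section of $L^k|_B$, with $k>0$, gives a function on the part of $X$ over $B$ which vanishes at the negative end. If the section vanishes somewhere but not everywhere, this function cannot be constant on a subvariety mapping onto $B$. Grauert's hypothesis therefore implies (a) and (b). The sublevel sets of the resulting potential, together with the zero section, are strongly pseudoconvex neighbourhoods of the zero section of $L^{-1}$. By \cite{Gr}, this means that $L$ is ample.
\end{remark}

\end{document}
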